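# Cylinders of largest modulus and the Bouw–Möller Veech groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the theorem of Bouw–Möller and Hooper that the $(m,n,\infty)$ triangle group, or an index two subgroup of it when $m$ and $n$ are both even, is the full projective Veech group of a translation surface. The cylinders of largest modulus on the surface point along the $2n$-th roots of unity, and this determines the group. We also give a short proof of Hooper's theorem that certain triangle groups lie in no Veech group.

## 1. Introduction

For a closed translation surface $X$, let $G(X)\subset PGL_2(\mathbb R)$ be the group of derivatives of its affine automorphisms, taken up to sign. Orientation-reversing maps are allowed, and no points are marked. Let $\Delta(m,n,\infty)$ be the reflection group of a hyperbolic triangle with angles $\pi/m,\pi/n,0$. A superscript $+$ denotes the orientation-preserving subgroup.

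We prove the main theorem of Hooper's *Grid graphs and lattice surfaces* [H].

**Theorem 1.** *Let $2\le m<n<\infty$ be integers.*

*(a) If $m$ and $n$ are not both even, there is a translation surface $X$ with $G(X)$ conjugate to $\Delta(m,n,\infty)$.*

*(b) If both are even, there is a translation surface $X$ with $G(X)$ conjugate to an index two subgroup of $\Delta(m,n,\infty)$, and $\mathbb H/G^+(X)$ is an $(m/2,n/2,\infty,\infty)$-orbifold.*

### Previous proofs

Veech [V] and Ward [Wa] found the examples with $m=2$ and $m=3$. Bouw and Möller [BM] constructed the Teichmüller curves in general, using hypergeometric equations and a Hodge-theoretic criterion. Wright [Wr] simplified their proof using Schwarz triangle maps and Royden's theorem. Apisa [A] constructed the curves from Hurwitz spaces. For a survey see [M2].

The exact group, for all $m$ and $n$, is due to Hooper [H], from whom Wright quotes it. Hooper builds a surface from rectangles indexed by a grid graph, and recuts it into semiregular polygons in two different ways (see also [DPU]). He computes the isometry groups of both polygon models. He then excludes further symmetries by comparing orbifold Euler characteristics, case by case.

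Davis [D] showed directly that the horizontal cylinders of a polygon model are pairs of trapezoids with a common modulus. As in Veech's work, such a calculation produces elements of $G(X)$, but it does not show that there are no others.

### What is new

The surface we use is that of Hooper and Mukamel. Lemma 2 is Davis's calculation, done in all side directions at once, and the parity count in Lemma 4 is Hooper's.

The new part is the proof that there are no further symmetries (§4). We attach a vector to each cylinder. One step of Lagrange–Gauss reduction finds the shortest of these vectors, and any unexpected symmetry that is not an isometry would produce a shorter one.

The resulting proof uses a single model of the surface and gives a single formula for the group in all parities. It needs no grid graph, recutting, orbifold covering argument or Teichmüller theory. It also needs neither the discreteness of Veech groups nor the classification of maximal Fuchsian groups [S]. (The group in (b) is not maximal.) We use two standard facts:

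* **Poincaré's theorem.** A convex hyperbolic polygon whose angles are $0$ or integer submultiples of $\pi$ is a fundamental domain for the group generated by the reflections in its sides.
* A closed translation surface has finitely many saddle connections of length at most any given bound.

Theorem 1 is proved in §§2–5. Sections 6 and 7 are complements, covering the case $m=n$ and Hooper's non-realization theorem. We do not treat the results of [H] on primitivity and algebraic equations.

## 2. The group

Let $2\le m\le n$ with $n\ge3$. Identify $\mathbb R^2$ with $\mathbb C$, and put
$$\alpha=\frac\pi m,\qquad \beta=\frac\pi n,\qquad \zeta=e^{i\beta},\qquad \kappa=\frac{\cos\alpha+\cos\beta}{\sin\beta}>0 .$$
For $r\in\mathbb Z$ define a reflection and a shear of the plane by
$$\rho_r(z)=-\zeta^{2r}\bar z,\qquad S_r\big(\zeta^r(x+iy)\big)=\zeta^r(x+2\kappa y+iy).$$
Let $A=S_0\rho_0$, $B=\rho_0$ and $C(z)=\zeta\bar z$. As matrices,
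$$A=\begin{pmatrix}-1&2\kappa\\0&1\end{pmatrix},\qquad B=\begin{pmatrix}-1&0\\0&1\end{pmatrix},\qquad C=\begin{pmatrix}\cos\beta&\sin\beta\\ \sin\beta&-\cos\beta\end{pmatrix}.$$

We represent elements of $PGL_2(\mathbb R)$ by matrices $g=\begin{pmatrix}a&b\\c&d\end{pmatrix}$ of determinant $\pm1$. We write $g(v)$ for the linear action on the plane. The action on the upper half-plane $\mathbb H$ is $g\cdot\tau=(a\tau+b)/(c\tau+d)$, with $\bar\tau$ in place of $\tau$ if $\det g=-1$. The two actions are related by
$$\operatorname{Im}(g\cdot i)=\frac1{c^2+d^2}=\frac1{|g^{-1}(1)|^2}.\tag{1}$$

Let $T\subset\mathbb H$ be the closed triangle lying vertically above the geodesic arc
$$\frac{\cos\beta+e^{i\theta}}{\sin\beta},\qquad \alpha\le\theta\le\pi-\beta .$$
Its vertices are $i$, $\ \kappa+i\sin\alpha/\sin\beta$ and $\infty$, with angles $\beta$, $\alpha$ and $0$. The maps $A,B,C$ act as the reflections in $\operatorname{Re}\tau=\kappa$, in $\operatorname{Re}\tau=0$ and in the arc. Hence $\Delta=\langle A,B,C\rangle$ is $\Delta(m,n,\infty)$.

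The arc has height $\sin\theta/\sin\beta$. Therefore:
$$\text{if } m<n,\text{ then } i \text{ is the only point of } T \text{ with } \operatorname{Im}\tau\le1.\tag{2}$$

Since $CBC=\rho_1$ and $CAC=S_1^{-1}\rho_1$, we may define
$$\Gamma=\langle A,B,CAC,CBC\rangle=\langle\rho_0,\rho_1,S_0,S_1\rangle .$$
The involution $C$ normalizes $\Gamma$, so $\Delta=\Gamma\cup\Gamma C$.

* If $m$ is odd, the relation $(AC)^m=1$ reads $(A\,CAC)^{(m-1)/2}A=C$, so $\Gamma=\Delta$. The same holds if $n$ is odd, using $B$.
* If $m$ and $n$ are even, the generators $A,B,CAC,CBC$ are the reflections in the sides of $Q=T\cup C\cdot T$. This quadrilateral has angles $\pi/(m/2),\ \pi/(n/2),\ 0,\ 0$, the first being a straight angle if $m=2$. By Poincaré's theorem $Q$ is a fundamental domain for $\Gamma$. So $\Gamma$ has index two in $\Delta$, and $\mathbb H/\Gamma^+$ is the double of $Q$, an $(m/2,n/2,\infty,\infty)$-orbifold.

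To prove Theorem 1 it thus suffices to find a surface with $G(X)=\Gamma$.

## 3. The surface

In §§3–4 assume $mn\ge10$. Congruences without a stated modulus are modulo 2.

Put $s_k=\sin k\alpha$. For $0\le k<m$, let $P_k$ be the convex polygon whose side $j$, for $j\in\mathbb Z/2n$ in counterclockwise order, is the vector
$$(-1)^k\ell_j\zeta^j,\qquad\text{where }\ \ell_j=\begin{cases}s_k& j\equiv k,\\ s_{k+1}& j\not\equiv k.\end{cases}$$
Since $s_0=s_m=0$, the polygons $P_0$ and $P_{m-1}$ are regular $n$-gons.

For $0<k<m$ and $j\equiv k$, side $j$ of $P_{k-1}$ and side $j$ of $P_k$ are opposite vectors of length $s_k$. Glue them by a translation. This pairs all sides of positive length and gives a closed connected translation surface $X$.

**Every vertex is a cone point.** A small loop around a vertex runs periodically through $P_0,P_1,\dots,P_{m-1},P_{m-2},\dots,P_1$. Each period contributes the angle
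$$2(\pi-2\beta)+2(m-2)(\pi-\beta)=2\pi a,\qquad a=m-1-\frac mn .$$
As $mn\ge10$, we have $a>1$ if $m\ge3$, and $\frac12<a<1$ if $m=2$. So the total angle is never $2\pi$.

**Coordinates.** Place $P_k$ so that side $j$ runs from $z_{j-1}$ to $z_j$, where
$$z_j=(-1)^k\,\frac{\ell_j\zeta^{j+1}+\ell_{j+1}\zeta^j}{2i\sin\beta}.\tag{3}$$
Indeed $z_j-z_{j-1}=(-1)^k\ell_j\zeta^j$, because $\ell_{j-1}=\ell_{j+1}$. The midpoint of side $j$ is then
$$(-1)^k\,\frac{\ell_j\cos\beta+\ell_{j+1}}{2i\sin\beta}\;\zeta^j.\tag{4}$$

By a *cylinder* we mean a maximal cylinder of parallel closed geodesics.

**Lemma 2.** *In each direction $\zeta^r$, the surface $X$ decomposes into cylinders $Z_{k,j}$ indexed by*
$$0<k<m,\qquad 0<j<n,\qquad k\equiv r+j .$$
*The circumference of each is $2\kappa$ times its height. Moreover $\rho_r,S_r\in G(X)$. In particular $\Gamma\subset G(X)$.*

*Proof.* By (4), $\rho_r$ preserves each polygon and exchanges sides $r+j$ and $r-j$. This respects the gluing, so $\rho_r\in G(X)$.

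Join each vertex to its image under $\rho_r$. These chords have direction $\zeta^r$ and cut each polygon into trapezoids, possibly degenerate. For $0<j<n$, the $j$-th trapezoid has the sides $r\pm j$ as its legs.

If $0<k<m$ and $k\equiv r+j$, the $j$-th trapezoids of $P_{k-1}$ and $P_k$ are glued along both legs. They form a cylinder $Z_{k,j}$ of height $s_k\sin j\beta$, which is maximal because both of its boundaries contain vertices. Every trapezoid of positive height is used exactly once.

The circumference is the sum of the two midlines. We have $|\zeta^{r+j}-\zeta^{r-j}|=2\sin j\beta$ and $s_{k-1}+s_{k+1}=2s_k\cos\alpha$. So by (4) the circumference is
$$\frac{(s_k\cos\beta+s_{k-1})+(s_k\cos\beta+s_{k+1})}{\sin\beta}\,\sin j\beta=2\kappa\,s_k\sin j\beta .$$

Hence the full linear Dehn twist in each $Z_{k,j}$ has derivative $S_r$. These twists fix the cylinder boundaries pointwise, so together they form an affine automorphism of $X$. ∎

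## 4. There are no other symmetries

To each cylinder $Z$ of $X$, in any direction, attach the two vectors
$$\pm\frac{\text{holonomy of a core curve of }Z}{\sqrt{2\kappa\,\operatorname{area}(Z)}} .$$
Let $V\subset\mathbb C$ be the set of all these vectors. Affine automorphisms permute the cylinders and preserve area, so $V$ is invariant under $G(X)$.

A cylinder of circumference $c$ and height $h$ gives vectors of length $\sqrt{c/(2\kappa h)}$. Thus the shortest vectors come from the cylinders of largest modulus $h/c$.

**Lemma 3.** *The shortest vectors of $V$ are exactly the roots of unity $\zeta^r$.*

*Proof.* Shortest vectors exist. Indeed, $\operatorname{area}(Z)\le\operatorname{area}(X)$, so a bound on the vector bounds the circumference of $Z$. It therefore bounds the saddle connections on the boundary of $Z$, which leaves finitely many cylinders.

Let $v$ be a shortest vector, and let $\zeta^r$ make the smallest angle with it. Write $v=\zeta^r(x+iy)$. The angle is at most $\beta/2$, so if $y\ne0$ then
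$$x\ \ge\ |y|\cot\frac\beta2\ =\ |y|\,\frac{1+\cos\beta}{\sin\beta}\ >\ \kappa|y| .$$
This gives $\big|x-2\kappa|y|\big|<x$, so one of the vectors $S_r^{\pm1}(v)\in V$ is shorter than $v$. Hence $y=0$.

By Lemma 2, the vectors of $V$ parallel to $\zeta^r$ are exactly $\pm\zeta^r$, for every $r$. ∎

**Lemma 4.** *Every orthogonal element $g$ of $G(X)$ lies in $\Gamma$.*

*Proof.* By Lemma 3, $g$ preserves the regular $2n$-gon with vertices $\zeta^r$. Up to sign, the symmetry group of this polygon is $\langle B,C\rangle$. So $g\in\Delta=\Gamma\cup\Gamma C$.

Suppose $g\notin\Gamma$. Then $m$ and $n$ are even, and $C\in G(X)$. Since $C(1)=\zeta$, the directions $1$ and $\zeta$ have equally many cylinders. But by Lemma 2 they have $(m-1)(n-1)$ cylinders together, and this number is odd. ∎

**Proposition 5.** *If $m<n$, then $G(X)=\Gamma$.*

*Proof.* Let $g\in G(X)$. The $\Gamma$-translates of $T\cup C\cdot T$ cover $\mathbb H$. After multiplying $g$ on the left by an element of $\Gamma$, we may therefore assume that $C^\varepsilon g\cdot i\in T$ for some $\varepsilon\in\{0,1\}$.

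The vector $g^{-1}(\zeta^\varepsilon)$ lies in $V$. By (1) and Lemma 3,
$$\operatorname{Im}(C^\varepsilon g\cdot i)=\frac1{|g^{-1}(\zeta^\varepsilon)|^2}\le1 .$$
By (2), $C^\varepsilon g\cdot i=i$. So $g$ is orthogonal, and $g\in\Gamma$ by Lemma 4. ∎

## 5. The two small cases

It remains to treat $(m,n)=(2,3)$ and $(2,4)$.

For $(2,3)$ take the square torus. Its group is $PGL_2(\mathbb Z)=\Delta(2,3,\infty)$, with a fundamental triangle of area $\pi/6$.

For $(2,4)$ the construction above, like that of [H], gives a torus, whose group is too large. We use the classical three-square surface $L$ instead. Here $\kappa=1$ and $CAC=A$, so $\Gamma$ is generated by
$$\rho_0(x,y)=(-x,y),\qquad \rho_1(x,y)=(-y,-x),\qquad S_0(x,y)=(x+2y,y).$$
Since $Q$ has area $\pi/2$, the group $\Gamma$ has index 3 in $PGL_2(\mathbb Z)$.

Let $L$ consist of unit squares $1,2,3$, with right neighbours given by the permutation $(1\,2)$ and upper neighbours by $(1\,3)$. Reflecting each square realizes $\rho_0$. Reflecting each square in a diagonal while exchanging squares 2 and 3 realizes $\rho_1$. Twisting the two horizontal cylinders, of sizes $2\times1$ and $1\times1$, realizes $S_0$. Affine automorphisms preserve the period lattice $\mathbb Z^2$, so
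$$\Gamma\subset G(L)\subset PGL_2(\mathbb Z).$$

Square 3 contains a regular closed geodesic with holonomy $(1,0)$. There is none with holonomy $(1,1)$, because the product of the two transpositions has no fixed point. Hence $G(L)\ne PGL_2(\mathbb Z)$. As 3 is prime, $G(L)=\Gamma$.

This completes the proof of Theorem 1. ∎

## 6. Complement: the case $m=n$

Hooper also computes the group when $m=n$. The same argument applies once we exhibit one more symmetry.

**Proposition 6.** *If $m=n\ge4$, then $G(X)$ is the reflection group of a $(2,n,\infty)$ triangle for $n$ odd, and of an $(n/2,\infty,\infty)$ triangle for $n$ even.*

*Proof.* We first show that $H(x,y)=(x+\kappa y,y)$ lies in $G(X)$. For $0\le k,j<n$, let $c(k,j)$ be the horizontal chord of $P_k$ through $z_j$. By (3), its length times $\sin\beta$ is
$$s_ks_{j+1}+s_{k+1}s_j\quad(k\equiv j),\qquad\quad s_{k+1}s_{j+1}+s_ks_j\quad(k\not\equiv j).$$
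This is symmetric in $k$ and $j$.

The identifications among chords are also symmetric. For $0<k<n$, the glued horizontal sides give
$$c(k-1,0)=c(k,0)\ \ (k\equiv0),\qquad c(k-1,n-1)=c(k,n-1)\ \ (k\equiv n).$$
The trapezoids of height zero in $P_0$ and $P_{n-1}$ give the same relations with the two indices exchanged.

The horizontal cylinder $Z_{k,j}$, where $k\equiv j$, has the two boundaries
$$c(k,j)\cup c(k-1,j-1)\qquad\text{and}\qquad c(k,j-1)\cup c(k-1,j).$$
The first is on top exactly when $k$ is even. Among these chords, those with the same first index have vertically aligned midpoints. Those with different first indices are offset by half the circumference.

The cylinders $Z_{k,j}$ and $Z_{j,k}$ have the same dimensions, and $H$ shifts one boundary relative to the other by half the circumference. So there is a map $Z_{k,j}\to Z_{j,k}$ with derivative $H$ that translates each boundary chord $c(p,q)$ onto $c(q,p)$. These maps agree on common boundaries, so $H\in G(X)$.

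Now $T$ has exactly two points with $\operatorname{Im}\tau\le1$, namely $i$ and $H\cdot i$, and $C$ fixes both. In the proof of Proposition 5 we conclude that $g$ or $H^{-1}g$ is orthogonal. Hence $G(X)=\langle\Gamma,HB\rangle$.

Finally, $HB$ is the reflection in $\operatorname{Re}\tau=\kappa/2$, an axis of symmetry of both $T$ and $T\cup C\cdot T$. So $G(X)$ is the reflection group of half of $T$ for $n$ odd, and of half of $Q$ for $n$ even. These are the stated triangles. ∎

## 7. Complement: triangle groups that do not occur

**Theorem 7** ([H, Theorem 2]). *Let $m,n\ge2$ be even and not both $2$, and let $\gamma=\gcd(m,n)$. Suppose that $m/\gamma$ and $n/\gamma$ are both odd, or that $\gamma=2$. Then there is no translation surface $Y$ for which $G^+(Y)$ contains a conjugate of $\Delta^+(m,n,\infty)$.*

Hooper, extending an observation of Hubert and Schmidt [HS], compares the trace field with the invariant trace field. We use a single trace. The last step below is the known dominance of the expansion factor on cohomology (see [M1, §5]), and we include its proof.

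*Proof.* Assume $m\le n$, so that $n\ge4$. Suppose such a $Y$ exists. After applying a linear map to $Y$, we have $\Delta^+\subset G^+(Y)$. Up to sign, $CB$ is rotation by $\beta$, and $AB=S_0$. The product of this rotation and $S_0$ has trace
$$t=2\cos\beta+2\kappa\sin\beta=2\cos\alpha+4\cos\beta>2 .$$
After a further linear change, $Y$ thus has an affine automorphism $f$ with derivative $\operatorname{diag}(\lambda,\lambda^{-1})$, where $|\lambda|>1$ and $\lambda+\lambda^{-1}=\pm t$.

Put $e=1$ if $m/\gamma$ and $n/\gamma$ are both odd, and $e=-1$ otherwise. The hypothesis gives $m+1\equiv n+e\pmod{2\gamma}$. So there is an integer $q$ with
$$q\equiv m+1\pmod{2m},\qquad q\equiv n+e\pmod{2n}.$$
It is coprime to $2mn$. Hence some automorphism $\sigma$ of $\overline{\mathbb Q}$ raises the $2mn$-th roots of unity to the $q$-th power. It negates $\cos\alpha$ and $\cos\beta$, so $\sigma(t)=-t$. Therefore $\sigma$ sends one of $\lambda^{\pm1}$ to $-\lambda$.

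The classes $[dx]$ and $[dy]$ show that $\lambda^{\pm1}$ are eigenvalues of $f^*$ on $H^1(Y;\mathbb R)$. The characteristic polynomial of $f^*$ has integer coefficients, so $-\lambda$ is also an eigenvalue. Let $\eta=u\,dx+v\,dy$ be the harmonic representative of a corresponding nonzero eigenclass.

Harmonic forms minimize the $L^2$ norm in their cohomology class, and $f$ preserves area. Hence
$$\lambda^2\int_Y(u^2+v^2)\ \le\ \|f^*\eta\|^2=\int_Y\big(\lambda^2u^2+\lambda^{-2}v^2\big).$$
The cone points cause no difficulty here, since $f^*\eta+\lambda\eta$ is the differential of a continuous function of finite energy.

It follows that $v=0$. Then $d\eta=d{*}\eta=0$ forces $u$ to be constant. So $f^*\eta=\lambda\eta$, contradicting $f^*[\eta]=-\lambda[\eta]$. ∎
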